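\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Detecting genuine multipartite continuous-variable entanglement of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive necessary conditions for a multi-mode state to be a mixture of states that each have Schmidt rank at most $r$ across some splitting of the parties. They involve exponential moments of quadrature combinations and do not assume Gaussianity. For every $r$ and every fully inseparable Gaussian state, we construct a single violated condition that needs only heterodyne detection and has an explicit error tolerance. In particular, every entangled Gaussian state, even a bound entangled one, has infinite Schmidt number. For the van Loock--Furusawa combinations, any fixed violation of the variance conditions by a Gaussian state yields a certificate of genuine $N$-party entanglement from moments of order $\log N$, or from polynomially many runs. For noisy states both scalings are necessary.
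\end{abstract}
\maketitle

\section{Introduction}

Entangled light shared among many parties is the resource behind teleportation networks \cite{vLB} and measurement-based computation \cite{Menicucci} with continuous variables (cv). States of very many modes can now be produced \cite{Yoshikawa,Larsen}. Before using such a state, one wants to confirm from simple measurements that its entanglement involves all the parties.

The standard tool is due to van Loock and Furusawa \cite{vLF}, who extended the two-party variance condition of Ref.~\cite{Duan} to any splitting of $N$ modes. Violating $N-1$ of their inequalities excludes separability across each fixed splitting. This property is now called \emph{full inseparability}. The term \emph{genuine} multipartite entanglement is reserved for states that are not even mixtures of states separable across different splittings \cite{HE,Shalm,TR}. Reference~\cite{vLF} ends by asking whether every given state has a single verifying condition, and how to construct it.

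Variance conditions that exclude such mixtures are known \cite{HE,Shalm,TR,SvL15,LM}. They cannot be complete, because some genuinely entangled Gaussian states share their first and second moments with a biseparable state \cite{Baksova}. It was nevertheless conjectured that all fully inseparable Gaussian states are genuinely entangled \cite{Lesk26}. Yang et al.\ \cite{Yang} and Shchukin and van Loock \cite{SvL26} recently proved this. The latter show that an entangled Gaussian state has no separable component at all.

These theorems leave two gaps. First, they concern exactly Gaussian states, and no experiment can establish exact Gaussianity. Reference~\cite{SvL26} proves that some error tolerance exists, but obtains no value for it. Second, they exclude only components of Schmidt rank one, and Ref.~\cite{SvL26} notes that its argument does not extend to higher finite rank. The available quadrature criteria for the Schmidt number use second moments \cite{SSV,Mishra}, and a given correlation matrix can certify only a finite value in this way.

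The aim of this paper is to close both gaps. We obtain three results.
\begin{enumerate}
\item An inequality that bounds the weight of any component of Schmidt rank at most $r$ in an arbitrary state (Theorem 1). It contains the variance conditions as a limit.
\item For each $r$ and each fully inseparable Gaussian state, an explicit bounded witness and an explicit tolerance (Theorem 2). Such a state has no component of finite Schmidt rank across any splitting. For bipartite splittings, the theorems of Refs.~\cite{Yang,SvL26} are the qualitative part of the case $r=1$.
\item Two simple conditions for the combinations of Ref.~\cite{vLF} that work at fixed noise for arbitrarily large $N$, together with lower bounds showing that their cost scales correctly (Theorems 3 and 4).
\end{enumerate}

\section{Gaussian states}

Let $N\geq2$ parties hold $M$ modes in total. We use the units of Ref.~\cite{vLF}, with $\hat a_l=\hat x_l+i\hat p_l$ and $\hat\xi=(\hat x_1,\hat p_1,\dots,\hat x_M,\hat p_M)$, so that $[\hat\xi_k,\hat\xi_l]=i\Lambda_{kl}/2$. A real symmetric matrix $V$ is a physical correlation matrix iff $V+i\Lambda/4\geq0$. The mean of a Gaussian state can be removed by local displacements, and then
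\begin{equation}\label{gauss}
\langle e^{t\cdot\hat\xi}\rangle=e^{t^TVt/2},\qquad t\in\mathbb R^{2M}.
\end{equation}

Exponentials of quadratures are unbounded. To control them we use the product of local filters $F=\tau^{\hat n/2}$, where $\hat n$ is the total photon number and $0<\tau\leq1$. For any state $\rho$ define
\begin{equation}\label{G}
G_\rho(t)=\Tr\big[\rho\,F e^{t\cdot\hat\xi}F\big].
\end{equation}
The filter need not be implemented, because $G_\rho$ is an average over heterodyne outcomes (compare Ref.~\cite{FC}). With $Q_\rho(\alpha)=\langle\alpha|\rho|\alpha\rangle/\pi^M$ and $\alpha$ read as a vector in $\mathbb R^{2M}$,
\begin{equation}\label{het}
G_\rho(t)=\tau^{-M}e^{-|t|^2/8}\int d^{2M}\alpha\;Q_\rho(\alpha)\,
\exp\Big[\frac{t\cdot\alpha}{\sqrt\tau}-\frac{1-\tau}{\tau}|\alpha|^2\Big].
\end{equation}
To check this for one mode, put $z=(t_x+it_p)/2$. Anti-normal ordering gives
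\[
Fe^{t\cdot\hat\xi}F=e^{-|z|^2/2}\,e^{z^*\hat a/\sqrt\tau}\,\tau^{\hat n}\,e^{z\hat a^\dagger/\sqrt\tau},
\]
and one inserts $\tau^{\hat n}=(\pi\tau)^{-1}\int d^2\alpha\,e^{-(1-\tau)|\alpha|^2/\tau}|\alpha\rangle\langle\alpha|$. Maximizing the exponent in Eq.~(\ref{het}) shows that for $\tau<1$
\begin{equation}\label{norm}
0\leq Fe^{t\cdot\hat\xi}F\leq\tau^{-M}\exp\frac{|t|^2}{4(1-\tau)}.
\end{equation}

For $\tau=1$, the function $G_\rho(t)=\langle e^{t\cdot\hat\xi}\rangle$ is also accessible by local homodyne detection. Whenever we take $\tau=1$, we assume that it is finite for all $t$. Dominated convergence in Eq.~(\ref{het}) then shows that it is the limit $\tau\to1$, uniformly for bounded $t$. In all cases $G_\rho$ is continuous and positive.

\section{Separability properties and entanglement dimension}

A \emph{splitting} $S$ divides the parties into two nonempty groups $A$ and $B$. Let $\C_r$ be the trace-norm closed convex hull of all pure states that have Schmidt rank at most $r$ across at least one splitting. Thus $\C_1$ is the set of biseparable states. A state outside $\C_r$ has genuine multipartite entanglement of dimension greater than $r$ \cite{HdV}. For $N=2$, $\C_r$ is the set of states of Schmidt number at most $r$ \cite{TH,Shirokov}. We write
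\[
\delta_r(\rho)=\inf_{\sigma\in\C_r}\tfrac12\|\rho-\sigma\|_1 .
\]

A \emph{test} is a list of quadrature combinations $\hat u_a=h_a\cdot\hat\xi$, $a=1,\dots,d$. Let $H$ be the real matrix with columns $h_a$. The total variance of the test is $\sum_a\Var\hat u_a=\Tr(H^TVH)$. Its boundary for the splitting $S$ is
\begin{equation}\label{f}
f_S=\inf_{V_A,V_B}\Tr\big[H^T(V_A\oplus V_B)H\big],
\end{equation}
where $V_A$ and $V_B$ run over physical correlation matrices. For the pair $\sum_lh_l\hat x_l$ and $\sum_lg_l\hat p_l$, the main inequality of Ref.~\cite{vLF} reads
\[
f_S\geq\frac12\Big(\Big|\sum_{l\in A}h_lg_l\Big|+\Big|\sum_{l\in B}h_lg_l\Big|\Big).
\]
We say that a test \emph{covers} $S$ if $f_S\geq1$. A family of tests $H_1,\dots,H_J$ is \emph{covering} if every splitting is covered by some member. The $N-1$ conditions of Ref.~\cite{vLF} form a covering family.

A Gaussian state is separable across $S$ iff $V\geq V_A\oplus V_B$ for some physical $V_A,V_B$ \cite{WW}. The matrices $V$ with this property form a closed convex set that is stable under adding positive matrices. Any $V$ outside it is therefore separated from it by a functional $\Tr(ZV)$ with $Z=HH^T\geq0$, which a semidefinite program finds \cite{HE}. Rescaling $H$ gives the following known fact.

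\medskip\noindent
\textbf{Fact.} \emph{For every fully inseparable Gaussian state there is a covering family of $J<2^{N-1}$ tests whose total variances $\nu_j$ satisfy $\nu:=\max_j\nu_j<1$.}

\section{Detecting entanglement: bipartite case}

Fix a splitting $S$ and a test. For $y\in\mathbb R^d$ write $y\cdot\hat u=\sum_ay_a\hat u_a$. Given $T>0$, let $\E_y$ denote the uniform average over the sphere $|y|^2=2dT$. This radius is chosen so that, by Eq.~(\ref{gauss}), a Gaussian state has
\begin{equation}\label{gaussT}
\E_y\ln\langle e^{y\cdot\hat u}\rangle=T\sum_a\Var\hat u_a .
\end{equation}
We will show that finite Schmidt rank forces this average to grow at a rate of almost $f_S$. The idea is that $e^{y\cdot\hat u/2}$ is a product of local operators. It preserves the Schmidt rank, so a variance condition is available at every $y$, and these conditions can be integrated.

We work in the space $\mathcal D$ spanned by polynomials in the creation operators applied to coherent states. It is the algebraic tensor product of the corresponding spaces for $A$ and $B$. It is invariant under the quadratures and their real exponentials, whose power series converge on it. For $0\neq\chi\in\mathcal D$, let $\lambda_1(y)\geq\lambda_2(y)\geq\cdots$ be the Schmidt coefficients of the unnormalized vector
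\[
\chi_y=e^{y\cdot\hat u/2}\chi,\qquad \|\chi_y\|^2=\sum_i\lambda_i(y)^2 .
\]
Throughout, $0<q<1$ is a free parameter and
\[
\mu=\frac{1-q}{1+q}.
\]

\medskip\noindent
\textbf{Lemma 1.} \emph{Suppose that $\lambda_k(y_0)>0$ and $\lambda_{k+1}(y_0)\leq q\lambda_k(y_0)$. Then $L_k(y)=\frac1k\sum_{i\leq k}\ln\lambda_i(y)^2$ is smooth near $y_0$, and its Laplacian obeys $\nabla^2L_k(y_0)\geq\mu f_S$.}

\medskip\noindent
\emph{Proof.} Write $\chi=\sum_ia_i\otimes b_i$, a finite sum with linearly independent $a_i$ and linearly independent $b_i$. Let $\Gamma_A(y)$ and $\Gamma_B(y)$ be the Gram matrices of these vectors after the local exponentials have acted. Both are smooth and positive definite. The nonzero $\lambda_i(y)^2$ are the eigenvalues of $\Gamma_A^{1/2}\Gamma_B^T\Gamma_A^{1/2}$. The $k$ largest are separated from the others near $y_0$, so $L_k$ is smooth there.

Commutators of quadratures are imaginary numbers. Hence $e^{(y_0+y)\cdot\hat u/2}$ equals $e^{y\cdot\hat u/2}e^{y_0\cdot\hat u/2}$ up to a phase, and we may take $y_0=0$.

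Consider first $k=1$, and normalize $\lambda_1(0)=1$. Then $\chi=a\otimes b+\chi'$ with unit vectors $a,b$, where $\chi'\in a^\perp\otimes b^\perp$ has all its Schmidt coefficients at most $q$. Take one combination of the test and write it as $X+Y$, with $X$ acting on $A$ and $Y$ on $B$. Subtracting constants from $X$ and $Y$ changes $L_1$ only by a linear function, so we may assume $Xa\perp a$ and $Yb\perp b$. Put $\sigma_X=\|Xa\|$, $\sigma_Y=\|Yb\|$ and $c=1/(1+q)$.

The largest Schmidt coefficient is the largest overlap with a unit product vector. We bound it with the trial vectors
\[
a_\epsilon=e^{-\epsilon X/2}(1+c\epsilon X)a,\qquad
b_\epsilon=e^{-\epsilon Y/2}(1+c\epsilon Y)b .
\]
They satisfy
\begin{align*}
\big|\langle a_\epsilon\otimes b_\epsilon|e^{\epsilon(X+Y)/2}\chi\rangle\big|
&=\big|1+c^2\epsilon^2\langle Xa\otimes Yb|\chi'\rangle\big|
\geq1-qc^2\epsilon^2\sigma_X\sigma_Y,\\
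\|a_\epsilon\|^2&=1+\epsilon^2\sigma_X^2\big(c^2-2c+\tfrac12\big)+O(\epsilon^3),
\end{align*}
and likewise for $b_\epsilon$. Using $2\sigma_X\sigma_Y\leq\sigma_X^2+\sigma_Y^2$, we find along this coordinate axis
\[
L_1\geq\epsilon^2(\sigma_X^2+\sigma_Y^2)\Big[2c-(1+q)c^2-\frac12\Big]+O(\epsilon^3)
=\frac\mu2\,\epsilon^2(\sigma_X^2+\sigma_Y^2)+O(\epsilon^3).
\]
Since $L_1(0)=0$, the second derivative is at least $\mu(\sigma_X^2+\sigma_Y^2)$. The bracket is the variance of $X+Y$ in the state $a\otimes b$. Summing over the axes gives
\begin{equation}\label{k1}
\nabla^2L_1(0)\geq\mu\times(\text{total variance in the product state }a\otimes b).
\end{equation}
By Eq.~(\ref{f}) this is at least $\mu f_S$.

For general $k$, take $k$ copies of $\chi$ and antisymmetrize the copies of $A$ and the copies of $B$. The resulting vector $\chi^{[k]}$ has the Schmidt coefficients $\lambda_{i_1}\cdots\lambda_{i_k}$ with $i_1<\dots<i_k$. The ratio of the second largest to the largest is $\lambda_{k+1}/\lambda_k\leq q$.

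Let $\hat U_a$ be the sum of $\hat u_a$ over the copies. It commutes with the antisymmetrizers, so $e^{y\cdot\hat U/2}\chi^{[k]}=(\chi_y)^{[k]}$. The largest Schmidt coefficient of this vector is $e^{kL_k(y)/2}$. Equation~(\ref{k1}) therefore bounds $k\nabla^2L_k(0)$ from below by $\mu$ times the total variance of the $\hat U_a$ in a product state. The quadratures summed over the copies and divided by $\sqrt k$ obey the canonical commutation relations. Their correlation matrix in a product state is thus a physical $V_A\oplus V_B$, and the total variance is at least $kf_S$. $\square$

\medskip
Lemma 1 needs a gap in the Schmidt spectrum, and the position of the gap may change with $y$. The next step selects a gap at every point.

\medskip\noindent
\textbf{Lemma 2.} \emph{If $0\neq\chi\in\mathcal D$ has Schmidt rank at most $r$ across $S$, then}
\begin{equation}\label{bip}
\E_y\ln\frac{\|\chi_y\|^2}{\|\chi\|^2}\geq\mu f_ST-\ln r-(r-1)\ln\frac1q .
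\end{equation}

\noindent
\emph{Proof.} The Schmidt rank $m\leq r$ of $\chi_y$ does not depend on $y$. For $i\leq m$ put $\ell_i=\ln\lambda_i^2+2(i-1)\ln(1/q)$, and define the continuous function
\[
\Psi(y)=\max_{k\leq m}\frac1k\sum_{i\leq k}\ell_i(y)
=\max_{k\leq m}\Big[L_k(y)+(k-1)\ln\frac1q\Big].
\]
Let $k$ attain the maximum at $y_0$. Removing the last term cannot raise the average, so $\ell_k\geq\Psi$ at $y_0$. If $k<m$, adding the next term cannot raise it either, so $\ell_{k+1}\leq\Psi$. Hence $\lambda_{k+1}\leq q\lambda_k$ at $y_0$. For $k=m$ this is trivially true.

By Lemma 1, the function $w(y)=\Psi(y)-\mu f_S|y|^2/(2d)$ is therefore touched from below, at every point, by a smooth function with nonnegative Laplacian at that point. This suffices for the maximum principle \cite{Calabi}. Explicitly, let $h$ be harmonic in the ball $|y|^2<2dT$ and equal to $w$ on its boundary. For $\epsilon>0$, an interior maximum of $w-h+\epsilon|y|^2$ would also be a local maximum of a smooth function with positive Laplacian, which is impossible. Letting $\epsilon\to0$ gives $w(0)\leq h(0)=\E_yw$, that is,
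\[
\E_y\Psi\geq\Psi(0)+\mu f_ST .
\]
Finally, $L_k\leq\ln\lambda_1^2$ gives $\Psi(y)\leq\ln\|\chi_y\|^2+(r-1)\ln(1/q)$. Also $\Psi(0)\geq\ln\lambda_1(0)^2\geq\ln(\|\chi\|^2/r)$. Together these prove Eq.~(\ref{bip}). $\square$

\medskip
Two earlier ideas are related. Bounds on EPR variances in terms of ordered Schmidt coefficients appear in work on the entanglement of formation \cite{Giedke03,Adesso}, and Ref.~\cite{Adesso} also averages blocks of coefficients to enforce a geometric gap. The rank-one argument of Ref.~\cite{Yang} examines a Hessian at a maximum, in that case of the weighted Bargmann function of a product vector.

\section{Detecting entanglement: multipartite case}

In Eq.~(\ref{bip}) the Schmidt rank enters only through a constant independent of $T$. A mixing probability will enter in the same way. This is why one inequality can exclude all mixtures.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $H_1,\dots,H_J$ be a covering family, and let $r\geq1$, $T>0$, $0<q<1$ and $0<\tau\leq1$. Put}
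\begin{equation}\label{K}
K=\frac{q^{r-1}}{r}\,e^{\mu T}.
\end{equation}
\emph{(i) For each test, let $\phi_j$ be a continuous function on its sphere with $\E_y\phi_j=0$. Every $\sigma\in\C_r$ satisfies}
\begin{equation}\label{lin}
\sum_{j=1}^J\E_y\,e^{-\phi_j(y)}G_\sigma(H_jy)\geq K\,G_\sigma(0).
\end{equation}
\emph{(ii) If a state $\rho$ obeys $\rho\geq p\sigma$ with $p>0$ and $\sigma\in\C_r$, then}
\begin{equation}\label{main}
\sum_{j=1}^J\exp\big[\E_y\ln G_\rho(H_jy)\big]\geq p\,K\,G_\sigma(0).
\end{equation}
\emph{For $r=1$ one may take $K=e^T$.}

\medskip\noindent
\emph{Proof.} Let $\tau<1$. By Eq.~(\ref{norm}), the operator
\begin{equation}\label{W}
W=\sum_j\E_y\,e^{-\phi_j(y)}Fe^{(H_jy)\cdot\hat\xi}F-KF^2
\end{equation}
is bounded, and Eq.~(\ref{lin}) says $\Tr(\sigma W)\geq0$.

Take a vector $\psi$ with bounded photon number and Schmidt rank at most $r$ across some $S$, and let test $j$ cover $S$. The vector $\chi=F\psi$ lies in $\mathcal D$ and has the same Schmidt rank. Jensen's inequality and Lemma 2 give
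\[
\E_y\,e^{-\phi_j}\|\chi_y\|^2\geq\exp\E_y\ln\|\chi_y\|^2\geq K\|\chi\|^2 .
\]
The other tests contribute nonnegative terms, so $\langle\psi|W|\psi\rangle\geq0$. Truncating the photon number of each mode does not raise the Schmidt rank. Such vectors therefore approximate every vector of Schmidt rank at most $r$. Continuity and convexity extend the inequality to all of $\C_r$. The case $\tau=1$ follows by taking the limit.

For (ii), note that $G_\rho\geq pG_\sigma$, and choose $\phi_j(y)=\ln G_\rho(H_jy)-\E_y\ln G_\rho(H_jy)$ in (i). For $r=1$, let $q\to0$. $\square$

\medskip
With $\sigma=\rho$ and $p=1$, Eq.~(\ref{main}) is a necessary condition for $\rho\in\C_r$ that involves only measured quantities. For $r=\tau=1$ it says that biseparable states obey
\begin{equation}\label{simple}
\sum_j\exp\big[\E_y\ln\langle e^{y\cdot\hat u^{(j)}}\rangle\big]\geq e^T .
\end{equation}
If a single test covers all splittings, the limit $T\to0$ returns $\sum_a\Var\hat u_a\geq1$. This is the form of the single-condition criteria of Ref.~\cite{vLF} and of the variance witnesses of Ref.~\cite{HE}. The additional strength comes from larger $T$.

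For $r=1$ the argument also applies to partitions into more than two groups, which Refs.~\cite{Yang,SvL26} treat as well. If $\chi$ is a product across such a partition, so is $\chi_y$. Then $\nabla^2\ln\|\chi_y\|^2$ is the total variance of a product state, and the mean value inequality replaces Lemma 2.

\section{Detecting entanglement: Gaussian case}

We now show that no fully inseparable Gaussian state escapes these conditions.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\rho$ be a fully inseparable Gaussian state with zero mean, and let $r$ be finite.}

\emph{(i) There is no $p>0$ and $\sigma\in\C_r$ with $\rho\geq p\sigma$.}

\emph{(ii) Fix $0<\tau<1$. The state $\rho'=F\rho F/\Tr(\rho F^2)$ is Gaussian and fully inseparable. Take a covering family for $\rho'$ as in the Fact, where test $j$ has $d_j$ combinations, and put}
\[
q=\frac{1-\nu}{3+\nu},\qquad \kappa=\max_j\frac{d_j\|H_j\|^2}{2(1-\tau)} .
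\]
\emph{Then a single bounded witness of the form (\ref{W}) is nonnegative on $\C_r$ and negative on every state whose trace distance from $\rho$ is less than}
\begin{equation}\label{tol}
\frac{\tau^M}{3}\,\Tr(\rho F^2)\,\big(2Jr\,q^{1-r}\big)^{-2\kappa/(1-\nu)} .
\end{equation}
\emph{In particular, $\delta_r(\rho)\geq e^{-Cr}$ with $C$ independent of $r$.}

\emph{(iii) If some party holds a single mode, then $\delta_r(\rho)\leq C'e^{-cr}$ for constants $C',c>0$. The exponential dependence on $r$ in (ii) therefore cannot be improved.}

\medskip\noindent
\emph{Proof.} (i) Take $\tau=1$ and a covering family for $\rho$ as in the Fact. The choice $q=(1-\nu)/(3+\nu)$ gives $\mu=(1+\nu)/2$. By Eq.~(\ref{gaussT}), the left side of Eq.~(\ref{main}) is at most $Je^{\nu T}$. Hence
\begin{equation}\label{weight}
p\leq Jr\,q^{1-r}\,e^{-(1-\nu)T/2}
\end{equation}
for every $T$, which is impossible for $p>0$.

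(ii) For Gaussian $\rho$, Eq.~(\ref{het}) is a Gaussian integral. It gives $G_\rho(t)=G_\rho(0)e^{t^TV't/2}$, so $\rho'$ is Gaussian with some correlation matrix $V'$.

Suppose $\rho'$ were separable across $S$. Let $\Pi_m$ project every mode onto at most $m$ photons. Applying the bounded product operator $\Pi_mF^{-1}$ to $\rho'$ shows that $\Pi_m\rho\Pi_m$ is separable across $S$. Letting $m\to\infty$, so is $\rho$, a contradiction.

Now choose
\[
\phi_j(y)=\tfrac12\,y^TH_j^TV'H_jy-\nu_jT,\qquad
T=\frac{2}{1-\nu}\ln\big(2Jr\,q^{1-r}\big).
\]
Then $\E_y\phi_j=0$ and $K=2Je^{\nu T}$, so that
\[
\Tr(\rho W)=G_\rho(0)\Big(\sum_je^{\nu_jT}-K\Big)\leq-Je^{\nu T}\Tr(\rho F^2).
\]
We have $e^{-\phi_j}\leq e^{\nu T}$ and $|H_jy|^2\leq2d_jT\|H_j\|^2$. Equation~(\ref{norm}) then gives
\[
-2Je^{\nu T}\leq W\leq Je^{\nu T}\tau^{-M}e^{\kappa T}.
\]
The spectrum of $W$ thus lies in an interval of length at most $3Je^{\nu T}\tau^{-M}e^{\kappa T}$. The expectation values of $W$ in two states differ by at most this length times their trace distance. This yields Eq.~(\ref{tol}).

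(iii) Project the single mode onto fewer than $r$ photons and normalize. The result lies in $\C_r$. Its trace distance from $\rho$ is at most the square root of the discarded probability. That probability decays exponentially in $r$, because Gaussian states have exponential photon-number tails. $\square$

\medskip
For Gaussian targets, part (ii) gives the single constructive condition asked for in Ref.~\cite{vLF}. By Eq.~(\ref{het}), it is the mean of one bounded function of the heterodyne outcomes. Knowledge of the target is used only to design $W$. The conclusion drawn from a negative value holds whatever state was actually prepared.

Part (i) has three further consequences.

\emph{Schmidt number.} For $N=2$, the Schmidt number of a Gaussian state is either one or infinite. In particular, the bound entangled Gaussian states of Ref.~\cite{WW} have positive partial transpose and infinite Schmidt number.

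\emph{Channels.} If a Gaussian channel is not entanglement breaking, then every nonzero Kraus operator in every Kraus representation has infinite rank. Reference~\cite{SvL26} excludes rank one. To see the general case, send one half of a product of two-mode squeezed vacua through the channel. The output is Gaussian, and it is entangled unless the channel is entanglement breaking \cite{Holevo,SvL26}. A Kraus operator of finite rank would give it a component of finite Schmidt rank.

\emph{Non-Gaussian states.} Let $P$ be any polynomial in the quadratures, local or not, with $P\rho P^\dagger\neq0$. By Wick's theorem, $\Tr(P\rho P^\dagger e^{t\cdot\hat\xi})$ equals $e^{t^TVt/2}$ times a polynomial in $t$. The right side of Eq.~(\ref{weight}) then acquires only a factor polynomial in $T$. Hence (i) also holds for the normalized state $P\rho P^\dagger$, which includes all photon-added and photon-subtracted versions of $\rho$.

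\section{Detecting entanglement: many parties}

For $r=1$ and the combinations commonly used in experiments, the conditions can be made simpler and their cost can be determined. In this section each party holds one mode.

Consider $\hat u=\sum_l\hat u_l$ and $\hat v=\sum_l\hat v_l$, where $\hat u_l$ and $\hat v_l$ are linear in the quadratures of mode $l$. We call this pair a \emph{link} between modes $m$ and $m'$ if
\[
[\hat u_m,\hat v_m]=-[\hat u_{m'},\hat v_{m'}]=\frac i2,\qquad
[\hat u_l,\hat v_l]=0\quad(l\neq m,m').
\]
The pairs $\hat x_m-\hat x_{m'}$ and $\hat p_m+\hat p_{m'}+\sum_{l\neq m,m'}g_l\hat p_l$ of Ref.~\cite{vLF} are links.

A link can be measured locally in two ways. The first uses homodyne detection alone. Since $[\hat u,\hat v]=0$, we have
\begin{equation}\label{angles}
(\hat u^2+\hat v^2)^k=\frac{4^k}{\binom{2k}{k}}\,\frac1{k+1}\sum_{i=0}^k\big(\hat u\cos\theta_i+\hat v\sin\theta_i\big)^{2k},
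\qquad\theta_i=\frac{\pi i}{k+1},
\end{equation}
and each term is a power of a sum of local quadratures. The identity also holds with a uniform average over $\theta$.

In the second way, parties $m$ and $m'$ heterodyne their canonical pairs, and every other party homodynes the one quadrature that it contributes. Summing the results gives numbers $(\bar u,\bar v)$. They are distributed as $(\hat u,\hat v)$ plus independent Gaussian noise of variance $1/2$ in each entry.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $N-1$ links, labelled by $e$, form a tree on the $N$ modes. For all integers $k\geq1$ and all $T>0$, every biseparable state satisfies}
\begin{align}
\sum_e\big\langle(\hat u_e^2+\hat v_e^2)^k\big\rangle&\geq k!\,,\label{mom}\\
\sum_e\operatorname{Prob}\big[\bar u_e^2+\bar v_e^2>2T\big]&\geq e^{-T}.\label{count}
\end{align}
\emph{Suppose that a zero-mean Gaussian state has $\Var\hat u_e+\Var\hat v_e\leq\nu<1$ for every $e$. After a linear change of each pair, it violates Eq.~(\ref{mom}) for every}
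\[
k>\frac{\ln(N-1)}{\ln(1/\nu)} .
\]
\emph{Moreover, its distance from the biseparable states is $\delta_1\geq(2N-2)^{-2/(1-\nu)}$. A test based on Eq.~(\ref{count}) certifies it with error probability at most $\varepsilon$ in $\lceil16(2N-2)^{2/(1-\nu)}\ln(1/\varepsilon)\rceil$ independent runs.}

\medskip\noindent
\emph{Proof.} A biseparable state is an integral over pure states, each of which factorizes across some splitting (Lemma 1 of Ref.~\cite{HSW}). Both conditions are linear in the state and have nonnegative terms. It therefore suffices to treat one such pure state and one link whose ends lie on opposite sides of its splitting. Such a link exists because the tree is connected.

Transpose the factor that contains $m'$. This gives another state and reverses the momenta on that side \cite{Simon}. The distribution of $\hat u\cos\theta+\hat v\sin\theta$ in the original state equals that of $\tilde u\cos\theta+\tilde v\sin\theta$ in the new one, where the tilde denotes the momentum reversal. Now $[\tilde u,\tilde v]=i$, so $\hat b=(\tilde u+i\tilde v)/\sqrt2$ is an annihilation operator, and
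\[
\tilde u\cos\theta+\tilde v\sin\theta=\big(e^{-i\theta}\hat b+e^{i\theta}\hat b^\dagger\big)/\sqrt2 .
\]
Averaging over $\theta$ replaces the state of this mode by a mixture of number states $|j\rangle$. Normal ordering produces only nonnegative coefficients, so $\langle j|(\hat b+\hat b^\dagger)^{2k}|j\rangle\geq(2k-1)!!$. Inserting this into Eq.~(\ref{angles}) gives Eq.~(\ref{mom}).

Next, $z=(\bar u+i\bar v)/\sqrt2$ has the same characteristic function as the heterodyne outcome of the mode $\hat b$. In the state $|j\rangle$, the probability of $|z|^2>T$ is $e^{-T}\sum_{i\leq j}T^i/i!\geq e^{-T}$. This gives Eq.~(\ref{count}).

For the Gaussian state, a linear map of determinant one preserves the link property and brings the covariance matrix of $(\hat u_e,\hat v_e)$ to $\nu_e/2$ times the identity. Here $\nu_e$ is twice the square root of the determinant of that matrix, so $\nu_e\leq\nu$. Then $\hat u_e^2+\hat v_e^2$ is exponentially distributed with mean $\nu_e$. The left side of Eq.~(\ref{mom}) is thus at most $(N-1)\,k!\,\nu^k$, which proves the claim about $k$.

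Similarly, the left side of Eq.~(\ref{count}) is at most $(N-1)e^{-2T/(1+\nu)}$. For $T=\frac{1+\nu}{1-\nu}\ln(2N-2)$ this equals $e^{-T}/2$. In each run, choose a link uniformly at random and record whether its event occurs. The probability is at least
\[
P_0=\frac{e^{-T}}{N-1}=2(2N-2)^{-2/(1-\nu)}
\]
for biseparable states, and at most $P_0/2$ for the Gaussian state. Hence $\delta_1\geq P_0/2$. Accept if the observed frequency is below $3P_0/4$. By the Chernoff bounds, both error probabilities after $R$ runs are at most $e^{-RP_0/32}$. $\square$

\medskip
For $k=1$, Eq.~(\ref{mom}) is the summed variance criterion of Ref.~\cite{TR}, which for equal links requires $\nu<1/(N-1)$. Theorem 3 needs only $\nu<1$. The single-link step is of a known type, namely partial transposition followed by a one-mode inequality \cite{Walborn,SvLhigh,GHN}. Higher-order tripartite conditions were studied in Ref.~\cite{SvL14}. What matters here is that the ratio of the Gaussian value to the boundary tends to zero and overcomes the factor $N-1$.

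The growth of the cost with $N$ cannot be avoided by any other method.

\medskip\noindent
\textbf{Theorem 4.} \emph{Take any $N$-mode state with finite moments. Displace every quadrature by independent Gaussian noise of variance $\eta$, where $0<\eta<1/2$, and call the result $\rho$.}

\emph{(i) If $N\geq4(2k+1)\eta^{-2k}$, some biseparable state has the same quadrature moments as $\rho$ up to order $2k$.}

\emph{(ii) $\delta_1(\rho)\leq\frac32N^{-2\eta/(1+2\eta)}$. Hence any test that distinguishes $\rho$ from all biseparable states with error at most $1/3$ needs at least $\frac29N^{2\eta/(1+2\eta)}$ copies.}

\medskip\noindent
\emph{Proof.} Let $\gamma_s$ be the centered normal law of variance $s$. Applying the noise $\gamma_{1/2}$ to both quadratures of a mode is the same channel as heterodyning it and preparing a coherent state. It therefore separates that mode from the rest.

(i) Let $g,g'$ be independent standard normal variables. The Hermite polynomials obey $\mathrm{He}_j(s)=\E(s+ig)^j$, so $\mathrm{He}_j(s)^2\leq\E(s^2+g^2)^j$. Consequently
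\[
\int\mathrm{He}_j(x/\sqrt\eta)^2\,d\gamma_{1/2}(x)\leq(2\eta)^{-j}\,\E(g'^2+g^2)^j=j!\,\eta^{-j}.
\]
Expand a real polynomial $P\neq0$ of degree at most $k$ in these polynomials. The Cauchy--Schwarz inequality gives
\[
\int P^2d\gamma_{1/2}\leq\sum_{j\leq k}\eta^{-j}\int P^2d\gamma_\eta<\frac1w\int P^2d\gamma_\eta,
\qquad w=\frac{\eta^k}{2}.
\]
So the moments of $(\gamma_\eta-w\gamma_{1/2})/(1-w)$ up to order $2k$ form a positive definite Hankel matrix. By the truncated Hamburger theorem \cite{CF}, they are the moments of a finitely supported probability law $\gamma'$.

Replace $\gamma_\eta$ on every quadrature by $(1-w)\gamma'+w\gamma_{1/2}$. The moments of the state up to order $2k$ do not change. Call a mode \emph{marked} if both its quadratures draw from $\gamma_{1/2}$. The marks are independent and have probability $w^2$. Their number $X$ is binomial, and given $X$ the marked set is uniform.

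We now correlate the marks so that at least one is always present, a standard problem of limited independence \cite{BGP}. Keep everything conditional on $X$ unchanged, and replace the probabilities $\pi_i=\operatorname{Prob}[X=i]$ by
\[
\pi_i'=\pi_i-(-1)^i\binom{2k+1}{i}\pi_0 .
\]
Then $\pi_0'=0$. The $\pi_i'$ are nonnegative, because $Nw^2\geq2k+1$ implies
\[
\frac{\pi_i}{\pi_0}\geq\binom Niw^{2i}\geq\binom{2k+1}{i}\Big(\frac{Nw^2}{2k+1}\Big)^i\geq\binom{2k+1}{i}.
\]
The correction is a finite difference of order $2k+1$, so it preserves the mean of every polynomial in $X$ of degree at most $2k$. The probability that $i$ given modes are all marked is the mean of $\binom Xi/\binom Ni$. By inclusion--exclusion, the joint law of any $2k$ marks is unchanged. A moment of order at most $2k$ involves at most $2k$ modes, so it is unchanged too. The new state is biseparable, since some mode is always marked.

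(ii) Choose one mode uniformly at random, and give it noise of variance $1/2$ instead of $\eta$. The resulting state is biseparable. Its trace distance from $\rho$ is at most the total variation distance between the two displacement laws, which is $\frac12\E|N^{-1}\sum_l\ell(z_l)-1|$. Here the $z_l\in\mathbb R^2$ are independent with law $\gamma_\eta\otimes\gamma_\eta$, and
\[
\ell(z)=2\eta\exp\Big[\Big(\frac1{2\eta}-1\Big)|z|^2\Big].
\]
Split $\ell$ at $|z|^2=s$. The outer part has mean $e^{-s}$. The inner part has mean at most one and is bounded by $e^{(1/(2\eta)-1)s}$, which therefore also bounds its variance. The distance is thus at most
\[
e^{-s}+\tfrac12N^{-1/2}e^{(1/(2\eta)-1)s/2}.
\]
Choosing $s=2\eta\ln N/(1+2\eta)$ gives the stated bound. The bound on copies follows because the trace distance is subadditive under tensor products. $\square$

\section{Example: cv GHZ-type and cluster states}

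Consider the GHZ-type states of Ref.~\cite{vLF}, made from one input squeezed by $\zeta_1$ and $N-1$ inputs squeezed by $\zeta_2$. With the optimal gain found there, the two combinations of a link are uncorrelated and have
\[
\Var\hat u=\frac{e^{-2\zeta_2}}{2},\qquad
\Var\hat v=\frac{Ne^{2\zeta_2}}{2\,[N-2+2e^{2(\zeta_1+\zeta_2)}]} .
\]
After balancing the pair, Theorem 3 applies with
\[
\nu=2\sqrt{\Var\hat u\,\Var\hat v}=\Big[\frac{N}{N-2+2e^{2(\zeta_1+\zeta_2)}}\Big]^{1/2}.
\]
This is below one for every $N$ and any nonzero squeezing. The whole family is therefore detected, including the members that the unbalanced conditions of Ref.~\cite{vLF} miss. Versions degraded by loss or Gaussian noise are covered by Theorem 2 for as long as they remain fully inseparable.

As a second example, take a linear cluster state \cite{Menicucci} with input squeezing $\zeta$ and added noise $\eta$ on every quadrature. Its nullifiers are $\hat w_l=\hat p_l-\hat x_{l-1}-\hat x_{l+1}$, with absent neighbors omitted. Their variances are at most $e^{-2\zeta}/4+3\eta$. Each pair $(\hat w_l,\hat w_{l+1})$ is a link, so we may take $\nu=e^{-2\zeta}/2+6\eta$, independently of $N$.

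Suppose $\eta>0$ and $\nu<1$. Theorems 3 and 4 together show that the lowest order of moments that can certify genuine $N$-party entanglement is $\Theta(\log N)$. They also show that the number of runs needed lies between two positive powers of $N$.

For instance, $e^{-2\zeta}=1/4$ and $\eta=1/48$ give $\nu=1/4$. By Theorem 4, no criterion based on first and second moments can succeed once $N\geq27\,648$. Equation~(\ref{mom}) is violated with $k=5$ up to $N=10^3$, and with $k=10$ up to $N=10^6$. It uses $k+1$ homodyne settings per link.

\section{Conclusions}

We have extended the variance conditions of van Loock and Furusawa to inequalities that exclude mixtures over splittings and bound the dimension of the entanglement. They do not assume Gaussian states, yet they detect every fully inseparable Gaussian state, in every finite dimension, from one heterodyne setting. Such states have no component of finite Schmidt rank. With one mode per party, their distance from the states of dimension $r$ decays exponentially in $r$, and no faster. For links with a fixed variance violation, moments of logarithmic order and polynomially many runs suffice, and in the presence of noise both are necessary.

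Several questions remain open. We have not optimized the constant in the exponent of Eq.~(\ref{tol}). The exponents of $N$ in Theorems 3 and 4 do not match, and the sufficient number of runs is very large when $\nu$ is near one. It would also be useful to know how much can be certified with only the two settings of Ref.~\cite{vLF}, in which all parties measure position or all measure momentum. Finally, we do not claim that our conditions detect every genuinely entangled non-Gaussian state.

\end{document}
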